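\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\SP}{\mathsf{StrPFA}}
\DeclareMathOperator{\FA}{FA}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Acc}{Acc}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
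\newcommand{\tup}[1]{\langle#1\rangle}

\title{Strongly proper forcing axioms and cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $\kappa$-Strongly Proper Forcing Axiom of Asper\'o, Cox, Karagila and Weiss is equivalent to the forcing axiom for one partial order of size $\kappa^+$. Assuming only $\kappa^{<\kappa}=\kappa$, we force it while preserving cofinalities and the continuum function, except that $2^\kappa$ must be raised if it was $\kappa^+$. Under $\SCH$ the axiom can be forced at once at every cardinal where the arithmetic allows it. We also force a strictly stronger axiom, in which greatest lower bounds are replaced by parallel closure at one cofinality and $\kappa$-linked forcings are admitted. Finally, we show that for uncountable $\kappa$ parallel closure cannot be dropped.
\end{abstract}
\maketitle

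\section{Introduction}
A forcing axiom asserts that every forcing in some class has filters meeting any prescribed family of dense sets, up to a given size. To move such an axiom from $\aleph_1$ to the successor of an uncountable cardinal $\kappa$, one has to find a class which can be iterated without collapsing $\kappa^+$. The classical solutions, due to Baumgartner (see \cite{KT}) and Shelah \cite{Sh80}, combine closure, a strong form of the $\kappa^+$-c.c., and the existence of greatest lower bounds. The last requirement was relaxed to countable parallel closure in \cite{CDMMS}; see also \cite{CDN}.

Asper\'o, Cox, Karagila and Weiss \cite{ACKW} went beyond chain conditions. Their axiom $\kappa$-$\SP$ concerns $\kappa^+$ many dense subsets of a $\kappa$-lattice, $\kappa$-strongly proper forcing. Their main theorem \cite[Theorem~7.1]{ACKW} says that under $\GCH$, for regular $\kappa$ and regular $\theta>\kappa^+$, one can force $\kappa$-$\SP$ together with $2^\kappa=\theta$. The proof adapts Neeman's side conditions \cite{Neeman}, and the authors point out that in the absence of $\GCH$ one should be prepared to collapse cardinals. They also observe that their class seems to contain little beyond $\kappa$-Cohen forcing and the forcing which adds a club of $\kappa^+$ by small conditions.

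We prove the following, for any infinite $\kappa$ with $\kappa^{<\kappa}=\kappa$.
\begin{enumerate}
\item $\kappa$-$\SP$ is equivalent to the forcing axiom for a single club-adding forcing $\BB_\kappa$ of size $\kappa^+$ (Theorem~\ref{single}). This makes the above observation precise.
\item With no further hypothesis, $\kappa$-$\SP$ can be forced while preserving cofinalities, replacing $2^\kappa$ by $\max\{2^\kappa,\kappa^{++}\}$, and changing no other power (Theorem~\ref{local}). In particular $2^\kappa$ may be singular, or smaller than $2^{\kappa^+}$. Every model of $\SCH$ has an extension with the same cofinalities and continuum function in which the axiom holds at exactly those regular $\kappa$ with $\kappa^{<\kappa}=\kappa$ and $2^\kappa>\kappa^+$ (Theorem~\ref{global}). Both conditions are necessary.
\item The class can be enlarged. Instead of the lattice property, $\kappa$-closure and parallel closure for sequences of one regular length $\nu<\kappa$ suffice, and $\kappa$-linked forcings of size $\kappa^+$ with these closure properties can be admitted as well. The resulting axiom can be forced, preserving cofinalities, with $2^\kappa$ equal to any $\theta$ such that $\theta^{\kappa^+}=\theta$, and this range is optimal. If $2^\kappa=\kappa^+$ in the ground model, we can also meet any number ${<}2^\kappa$ of dense sets in such forcings of size $\kappa^+$, with $2^\kappa$ arbitrarily large (Theorem~\ref{strong}).
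\item If $\kappa$ is uncountable, then parallel closure cannot be replaced by directed closure, and the axioms for two different lengths $\nu$ contradict each other (Theorem~\ref{limits}). For inaccessible $\kappa$ the first assertion answers a question from \cite[\S8]{ACKW}.
\end{enumerate}
One feature of \cite[Theorem~7.1]{ACKW} is not retained. The forcing constructed there is itself $\kappa$-lattice and $\kappa$-strongly proper. We show that our iterations are $\kappa$-closed, $\kappa$-proper and $\kappa^{++}$-c.c., but we do not claim that they are strongly proper.

Several ideas come from earlier work. For $\kappa=\omega$, Asper\'o \cite{Aspero} added many Baumgartner clubs by attaching to finite conditions promises about countably many coordinates. Strong fragments of $\mathsf{PFA}$ with a large continuum were obtained in \cite{AM,AG}, and Jakob and Krueger \cite{JK} recently added many Baumgartner clubs by a forcing which is strongly proper on a stationary set. Our promises are modelled on Asper\'o's. He controls them by order types, which behave badly under infinite unions, and we use a family of $\kappa^+$ separating functions instead. The treatment of common coordinates in Claim~\ref{generic} follows \cite{Sh80,CDMMS}. For $\kappa=\omega$, result (1) is close in spirit to Zapletal's characterisation of Baumgartner's forcing \cite{Zapletal}, and our main interest is in uncountable $\kappa$. Result (4) is the counterpart for strong properness of Shelah's results on chain condition axioms in \cite{Sh1036}, which include the inaccessible case. The idea of exempting one cofinality is his.

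Sections~\ref{s:refl} and~\ref{s:single} reduce the class first to forcings of size $\kappa^+$ and then to $\BB_\kappa$. Section~\ref{s:iter} contains the iteration theorem, which is applied in Sections~\ref{s:strong} and~\ref{s:arith}. The inconsistency results are in Section~\ref{s:limits}.

\section{Preliminaries}
Unless stated otherwise, $\kappa$ is an infinite cardinal with $\kappa^{<\kappa}=\kappa$, and $S=\{\delta<\kappa^+\mid\cf(\delta)=\kappa\}$. A set is \emph{small} if it has size less than $\kappa$. Every forcing has a weakest condition $1$.

A forcing is \emph{$\kappa$-closed} if small decreasing sequences have lower bounds. It is \emph{$\kappa$-lattice} if small sets of pairwise compatible conditions have greatest lower bounds. A set of conditions is \emph{centred} if each of its finite subsets has a lower bound, and a forcing is \emph{$\kappa$-compact} if small centred sets have lower bounds.

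If $\kappa>\omega$, then $\nu$ denotes an infinite regular cardinal below $\kappa$. A forcing is \emph{$\nu$-parallel-closed} if any two decreasing sequences $\tup{p_i\mid i<\nu}$ and $\tup{q_i\mid i<\nu}$, with $p_i$ compatible with $q_i$ for all $i$, have a common lower bound. If $\kappa=\omega$, we put $\nu=\omega$ and regard every forcing as $\nu$-parallel-closed; in that case the notion will only be applied to constant sequences. A $\kappa$-lattice forcing is $\kappa$-compact, and a $\kappa$-compact forcing is $\kappa$-closed and $\nu$-parallel-closed.

\subsection{Strong properness}
A \emph{model} is an $M\prec H(\chi)$, for some large $\chi$, which has size $\kappa$, contains $\kappa$, and is closed under small sequences. Then $\delta_M=M\cap\kappa^+$ belongs to $S$, small subsets of $M$ are elements of $M$, and elements of $M$ of size at most $\kappa$ are subsets of $M$. A forcing $\PP$ is \emph{$\kappa$-proper} if, for every model $M$ containing a suitable parameter, each condition in $\PP\cap M$ has an $M$-generic extension. Such a forcing preserves $\kappa^+$.

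The next notions go back to Mitchell \cite{Mitchell}.
\begin{definition}
Let $X\subseteq\QQ$. A \emph{reduction} of $q\in\QQ$ to $X$ is some $u\in X$ all of whose extensions in $X$ are compatible with $q$. A condition is \emph{strongly $M$-generic} if each of its extensions has a reduction to $\QQ\cap M$. The forcing $\QQ$ is \emph{$\kappa$-strongly proper} if, for every model $M$ containing $\QQ$, each condition in $\QQ\cap M$ has a strongly $M$-generic extension.
\end{definition}

We write $\FA_\lambda(\QQ)$ for the statement that any $\lambda$ dense subsets of $\QQ$ are met by a filter.
\begin{definition}
$\kappa$-$\SP$ says that $\FA_{\kappa^+}(\QQ)$ holds for all $\kappa$-lattice, $\kappa$-strongly proper $\QQ$. The axiom $\kappa$-$\SP_\nu$ says the same for all $\kappa$-closed, $\nu$-parallel-closed, $\kappa$-strongly proper $\QQ$.
\end{definition}
Thus $\kappa$-$\SP_\nu$ implies $\kappa$-$\SP$. Applied to $\Add(\kappa,1)$, the latter gives $2^\kappa>\kappa^+$. If $\kappa$ is regular and $\kappa^{<\kappa}>\kappa$, then there are no models, so $\Col(\kappa,\kappa^+)$ is vacuously in the class and the axiom is false.

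\section{Reflecting to forcings of size \texorpdfstring{$\kappa^+$}{kappa+}}\label{s:refl}
The reflection lemma of \cite[\S4]{ACKW} produces a subforcing of size $2^\kappa$. We need one of size $\kappa^+$, together with some structure on it.

\begin{definition}
A \emph{layering} of a forcing $\RR$ consists of an increasing sequence of sets $\tup{R_\gamma\mid\gamma<\kappa^+}$ with union $\RR$ and $1\in R_0$, open sets $U_\delta\subseteq\RR$ for $\delta\in S$, and a map $\pi\colon\kappa^+\to\RR$, such that for all $\gamma<\kappa^+$ and $\delta\in S$:
\begin{enumerate}
\item[(L1)] $\pi[\delta]=R_\delta$;
\item[(L2)] a small subset of $R_\gamma$ with a lower bound in $\RR$ has one in $R_\gamma$;
\item[(L3)] every $q\in U_\delta$ has a reduction to $R_\delta$;
\item[(L4)] every $p\in R_\delta$ has an extension in $U_\delta\cap R_{\delta+1}$.
\end{enumerate}
\end{definition}
Note that if $q\in U_\delta$ and $q\le s\in R_\delta$, then $q$ has a reduction to $R_\delta$ which extends $s$. Indeed, any reduction is compatible with $s$, and (L2) applies.

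\begin{lemma}[Reflection Lemma]\label{refl}
Let $\QQ$ be $\kappa$-strongly proper and let $D_\zeta\subseteq\QQ$ be dense for $\zeta<\kappa^+$. There is a suborder $\RR$ of size at most $\kappa^+$ which has a layering, such that each $D_\zeta\cap\RR$ is dense in $\RR$, and every small subset of $\RR$ with a lower bound in $\QQ$ has one in $\RR$. If $|\QQ|\le\kappa^+$, then $\RR=\QQ$.
\end{lemma}
In particular, $\RR$ inherits $\kappa$-closure, $\kappa$-compactness and $\nu$-parallel closure from $\QQ$.
\begin{proof}
Choose an increasing sequence of models $\tup{M_\gamma\mid\gamma<\kappa^+}$ such that $\QQ$ and $\tup{D_\zeta\mid\zeta<\kappa^+}$ are in $M_0$, $M_\gamma\in M_{\gamma+1}$, and $M_\delta=\bigcup_{\gamma<\delta}M_\gamma$ for $\delta\in S$. The union $N$ of the chain is elementary, is closed under small sequences, and includes $\kappa^+$. Put $\RR=\QQ\cap N$ and $R_\gamma=\QQ\cap M_\gamma$, and let $U_\delta$ be the set of strongly $M_\delta$-generic conditions which lie in $\RR$.

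Elementarity and closure give (L2) and the assertions about dense sets, lower bounds and the case $|\QQ|\le\kappa^+$. Then (L3) is immediate, and (L4) follows from strong properness and $M_\delta\in M_{\delta+1}$. Finally, let $\pi$ map each interval $[\kappa\cdot\eta,\kappa\cdot\eta+\kappa)$ onto $R_{\kappa\cdot\eta+\kappa}$. Every $\delta\in S$ is $\kappa\cdot\eta$ for some $\eta$ which is a successor or has cofinality $\kappa$, so (L1) holds.
\end{proof}

\section{Reducing the class to a single forcing}\label{s:single}
The following is Baumgartner's club forcing with decorations in the style of \cite{Neeman}.
\begin{definition}
A condition in $\BB=\BB_\kappa$ is a function $b$ such that:
\begin{enumerate}
\item $\dom b$ is a small closed subset of $\kappa^+$ containing $0$, and its nonzero isolated points belong to $S$;
\item each $b(\alpha)$ is a small sequence of ordinals below $\kappa^+$;
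\item if $\alpha<\alpha'$ are in $\dom b$, then all terms of $b(\alpha)$ are less than $\alpha'$.
\end{enumerate}
We let $c\le b$ if $\dom b\subseteq\dom c$ and $c(\alpha)$ end-extends $b(\alpha)$ for all $\alpha\in\dom b$.
\end{definition}

Clearly $|\BB|=\kappa^+$. A small pairwise compatible set has a greatest lower bound: take the union at each point, and close the domain, putting the empty sequence at the new points. So $\BB$ is $\kappa$-lattice. It is also $\kappa$-strongly proper. For if $b\in M$ and $\delta=\delta_M$, we can add $\delta$ to $\dom b$. If $c$ extends the result, then $c\restriction\delta\in M$, and any $d\le c\restriction\delta$ in $M$ is compatible with $c$, as witnessed by $d\cup c\restriction[\delta,\kappa^+)$.

\begin{theorem}\label{single}
The following are equivalent.
\begin{enumerate}
\item $\kappa$-$\SP$.
\item $\FA_{\kappa^+}(\BB_\kappa)$.
\item $\FA_{\kappa^+}(\QQ)$ holds for every $\kappa$-compact, $\kappa$-strongly proper $\QQ$.
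\end{enumerate}
\end{theorem}
For $\kappa=\omega$, clause (3) covers all strongly proper forcings. We have seen that (3) implies (1) and that (1) implies (2). For the remaining implication we show that $\BB$ adds a generic filter for any $\kappa$-compact forcing $\RR$ with a layering. Fix such an $\RR$, and put $R_{\kappa^+}=\RR$.

A generic $G\subseteq\BB$ yields the set $C=\bigcup_{b\in G}\dom b$ and, for $\alpha\in C$, the union $t_\alpha$ of the sequences $b(\alpha)$ with $b\in G$. An \emph{entry at $\alpha$} is a pair $\tup{\alpha,i}$ with $i\in\dom t_\alpha$, and its \emph{label} is $\pi(t_\alpha(i))$. If $\delta\in C\cap S$, then entries at points below $\delta$ have their labels in $R_\delta$.

We go through the entries in lexicographic order. An entry at $\alpha$ with label $q$ is \emph{accepted} if:
\begin{itemize}
\item $q\in U_\alpha$, in case $\alpha\in S$; and
\item $q$ together with the labels of all previously accepted entries forms a centred set.
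\end{itemize}
Let $\dot H$ name the set of accepted labels. It is forced to be centred.

A point $\alpha\in\dom b$ is \emph{settled in $b$} if $b$ decides, for each $i\in\dom b(\alpha)$, whether $\tup{\alpha,i}$ is accepted, and, in case $\alpha\in S$, forces one of these entries to be accepted. We say that $b$ is \emph{settled below $\delta$} if all points of $\dom b\cap\delta$ are settled in $b$. In that case $\Acc_\delta(b)$ denotes the set of labels of those entries of $b$, at points below $\delta$, which $b$ forces to be accepted. If $\delta\in(\dom b\cap S)\cup\{\kappa^+\}$, this is a small centred subset of $R_\delta$, so it has a lower bound in $R_\delta$.

\begin{claim}\label{steer}
Let $\delta\in(\dom b\cap S)\cup\{\kappa^+\}$, let $b$ be settled below $\delta$, and let $q\in R_\delta$ be a lower bound of $\Acc_\delta(b)$. Then some $c\le b$, equal to $b$ on $[\delta,\kappa^+)$, forces that $q$ is accepted at a point below $\delta$.
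\end{claim}
\begin{proof}
Let $\tau=\max(\dom b\cap\delta)$ and $X=\dom b\cap\delta\cap S$. Each $\alpha\in X$ has an immediate predecessor $\alpha^-$ in $\dom b$. List $X$, allowing repetitions, as $\tup{\alpha_i\mid i<\eta}$ with $\eta<\kappa$, so that whenever $\alpha\in X$ and $\alpha<\alpha_i$ there is $j>i$ with $\alpha_j=\alpha$. If $\kappa=\omega$, use the decreasing enumeration. Otherwise, list $X$ in succession $\omega$ times.

We build a decreasing sequence $\tup{q_i\mid i\le\eta}$ with $q_0=q$, taking lower bounds at limits. Since $q$ extends a label accepted at each $\alpha\in X$, every $q_i$ lies in $U_\alpha$ for all $\alpha\in X$. Let $u_i$ be a reduction of $q_i$ to $R_{\alpha_i}$. If $\alpha_i^-\in S$, choose it below a member of $\Acc_\delta(b)$ accepted at $\alpha_i^-$, so that $u_i\in U_{\alpha_i^-}$. Let $q_{i+1}$ extend both $q_i$ and $u_i$.

Obtain $c$ from $b$ as follows. For each $i$ in turn, append to the sequence at $\alpha_i^-$ an ordinal below $\alpha_i$ which $\pi$ maps to $u_i$. Append to $b(\tau)$ an ordinal below $\delta$ which $\pi$ maps to $q$. By (L1) this is possible, and $c$ is a condition.

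Fix a generic filter containing $c$. We prove, by induction on the ordinal $\alpha_i$, that the new entry labelled $u_i$ is accepted and that
\begin{enumerate}
\item[$(*)_i$] any finitely many labels accepted at points below $\alpha_i$ have a common lower bound with $q_i$.
\end{enumerate}
Consider finitely many labels accepted before the entry for $u_i$. Those accepted at $\alpha_i^-$ belong to $\Acc_\delta(b)$ or have the form $u_k$ with $k<i$, so $q_{i+1}$ extends them. If there are others, then $\alpha_i^->0$, so $\alpha_i^-$ is a member of $X$ or a limit of members of $X$. Hence the others are accepted at points below some $\alpha\in X$ with $\alpha\le\alpha_i^-$. Pick $j>i$ with $\alpha_j=\alpha$. By $(*)_j$ these labels have a common lower bound with $q_j$, and $q_j\le q_{i+1}\le u_i$. So $u_i$ is accepted.

Now any finitely many labels accepted at points below $\alpha_i$, together with $u_i$, have a lower bound, since $H$ is centred. By (L2) they have one in $R_{\alpha_i}$, and it is compatible with $q_i$ because $u_i$ is a reduction. This proves $(*)_i$.

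Finally, consider the new entry at $\tau$. Its label $q$ extends the labels accepted earlier at $\tau$, and lies in $U_\tau$ if $\tau\in S$. Finitely many labels accepted at points below $\tau$ are all accepted below some $\alpha_j$, and so have a common lower bound with $q_j\le q$. Hence this entry is accepted.
\end{proof}

\begin{claim}\label{settle}
Let $\delta\in(\dom b\cap S)\cup\{\kappa^+\}$. Then some $c\le b$, equal to $b$ on $[\delta,\kappa^+)$, is settled below $\delta$.
\end{claim}
\begin{proof}
We argue by induction on $\delta$. We first show that any single $\alpha\in\dom b\cap\delta$ can be settled without changing the condition above $\alpha$.

Below $b$, the forcing $\BB$ is the product of its restrictions to $\alpha$ and to $[\alpha,\kappa^+)$. Whether an entry of $b$ at $\alpha$ is accepted depends only on the generic for the first factor. So, by $\kappa$-closure, we can decide all these entries by extending $b$ below $\alpha$. We are done unless $\alpha\in S$ and all of them are rejected.

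In that case, use the induction hypothesis to extend below $\alpha$ to some $d$ which is settled below $\alpha$. Let $q\in R_\alpha$ be a lower bound of $\Acc_\alpha(d)$, let $q'\le q$ be in $U_\alpha\cap R_{\alpha+1}$, and let $u\le q$ be a reduction of $q'$ to $R_\alpha$. By Claim~\ref{steer}, a further extension below $\alpha$ forces that $u$ is accepted below $\alpha$. Now append to the sequence at $\alpha$ an ordinal below $\alpha+\kappa$ which $\pi$ maps to $q'$. This gives a condition, since the next point of the domain, if there is one, is in $S$. Any finitely many previously accepted labels have, together with $u$, a lower bound in $R_\alpha$, and this bound is compatible with $q'$. So the new entry is accepted and $\alpha$ is settled.

If $\kappa=\omega$, repeatedly treat the largest unsettled point below $\delta$. The points treated form a decreasing sequence, so the process stops. If $\kappa>\omega$, carry out $\omega$ rounds, in each of which we treat all points below $\delta$ present at the start of the round, taking greatest lower bounds at limits. Every entry of the final condition, and every point of its domain in $S$, is present at the start of some round. So the final condition is settled below $\delta$.
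\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Given $b\in\BB$ and a dense $D\subseteq\RR$, extend $b$ to some $c$ settled below $\kappa^+$ and choose a lower bound $q\in D$ of $\Acc_{\kappa^+}(c)$. By Claim~\ref{steer}, some extension of $c$ forces $q\in\dot H$. Thus the set $E_D$ of conditions which force some specific member of $D$ into $\dot H$ is dense in $\BB$.

Assume (2). Let $\QQ$ be as in (3), with dense sets $D_\zeta$ for $\zeta<\kappa^+$, and let $\RR$ be given by Lemma~\ref{refl}. Let $\mathcal D$ consist of the sets $D_\zeta\cap\RR$ and, for $p,q\in\RR$, the set of conditions in $\RR$ which either extend both $p$ and $q$ or are incompatible with one of them. Take a filter $g\subseteq\BB$ meeting $E_D$ for all $D\in\mathcal D$. The set of those $q$ which some member of $g$ forces into $\dot H$ is centred and meets every member of $\mathcal D$. It is therefore directed, and it generates a filter on $\QQ$ meeting every $D_\zeta$.
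\end{proof}

\section{Iterating with promises}\label{s:iter}
We first isolate what the iteration needs from its iterands. Given sets $U_\delta\subseteq\QQ$ and $z\subseteq S$, write $U[z]=\bigcap_{\delta\in z}U_\delta$, with $U[\varnothing]=\QQ$.

\begin{definition}
A \emph{guide} for $\QQ$ consists of an increasing sequence $\tup{Q_\gamma\mid\gamma<\kappa^+}$ with union $\QQ$ and $1\in Q_0$, and, for each $\delta\in S$, an open set $U_\delta$ and maps $f_\delta\colon\QQ\to\delta$ and $\sigma_\delta\colon\QQ\to\QQ$ with $\sigma_\delta(p)\le p$, such that the following hold.
\begin{enumerate}
\item[(G1)] Small decreasing sequences in $Q_\gamma$ have lower bounds in $Q_\gamma$.
\item[(G2)] If $p\in Q_\gamma$ and $z\subseteq S\setminus\gamma$ is small, then $p$ has an extension in $U[z]$.
\item[(G3)] If $\delta'<\delta$, $p'\in U_{\delta'}\cap Q_\delta$, $p\in U_\delta$ and $f_{\delta'}(p')=f_\delta(p)$, then $p'$ and $p$ are compatible.
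\item[(G4)] Suppose that $X\subseteq U_\delta$ is small and $\sigma_\delta[X]$ has a lower bound. If $z\subseteq S\cap\delta$ is small and its members are above all members of $f_\delta[X]$, then some $w\in U[z]$ is compatible with every member of $X$.
\end{enumerate}
A forcing with a guide is \emph{$\kappa$-guided}. The \emph{rank} of $p$ is the least $\gamma$ with $p\in Q_\gamma$.
\end{definition}
By (G1), a $\kappa$-guided forcing is $\kappa$-closed. Recall that a forcing is $\kappa$-linked if it is the union of $\kappa$ sets of pairwise compatible conditions.

\begin{proposition}\label{guided}
A $\kappa$-closed forcing is $\kappa$-guided if it is $\kappa$-linked or has a layering.
\end{proposition}
\begin{proof}
In the $\kappa$-linked case, let $Q_\gamma=U_\delta=\QQ$, let $\sigma_\delta$ be the identity, and let $f_\delta(p)<\kappa$ be the index of a linked set containing $p$.

Given a layering, keep its sets $U_\delta$ and put $Q_\gamma=R_\gamma$. For $p\in U_\delta$, choose $f_\delta(p)<\delta$ so that $u(p)=\pi(f_\delta(p))$ is a reduction of $p$ to $R_\delta$, and let $\sigma_\delta(p)$ extend $p$ and $u(p)$. Outside $U_\delta$, put $f_\delta(p)=0$ and $\sigma_\delta(p)=p$.

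(G1) follows from (L2). For (G2), go through $z$ in increasing order. On reaching $\delta\in z$, the conditions built so far lie in $R_\delta$, so we can take a lower bound in $R_\delta$ and extend it into $U_\delta\cap R_{\delta+1}$. Note that the final lower bound can be taken in any $R_\varepsilon$ with $\varepsilon\ge\gamma$ and $z\subseteq\varepsilon$.

For (G3), the common reduction is compatible with $p'$. They have a common extension in $R_\delta$, and this extension is compatible with $p$.

For (G4) we may assume $z\ne\varnothing$. The conditions $u(p)$, for $p\in X$, lie in $R_{\min z}$ and have a lower bound, so they have one in $R_{\min z}$. Extend it to some $w\in U[z]\cap R_\delta$. Since $w\le u(p)$, it is compatible with $p$ for every $p\in X$.
\end{proof}

\begin{definition}
A sequence $\tup{h_\xi\mid\xi<\kappa^+}$ of functions from $\mu$ to $\kappa$ is \emph{separating} if for every $A\in[\mu]^{\le\kappa}$ some $h_\xi$ is injective on $A$.
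\end{definition}
\begin{lemma}\label{sep}
There is a separating sequence on $\mu$ if $\mu=\kappa^{++}$, or if $2^\kappa=\kappa^+$ and $\mu\le2^{\kappa^+}$.
\end{lemma}
\begin{proof}
In both cases there are pairwise eventually different functions $g_\beta\colon\kappa^+\to\kappa^+$ for $\beta<\mu$. In the first case, build an eventually increasing sequence by diagonalisation. In the second, assign to $X\subseteq\kappa^+$ the function sending $\varepsilon$ to a code for $X\cap\varepsilon$.

Fix injections $j_\gamma\colon\gamma\to\kappa$ for $\gamma<\kappa^+$. For $\varepsilon,\gamma<\kappa^+$, let $h_{\varepsilon,\gamma}(\beta)$ be $j_\gamma(g_\beta(\varepsilon))$ if $g_\beta(\varepsilon)<\gamma$, and $0$ otherwise. Given $A$, choose $\varepsilon$ so that the values $g_\beta(\varepsilon)$ for $\beta\in A$ are distinct, and choose $\gamma$ above all of them. Then $h_{\varepsilon,\gamma}$ is injective on $A$.
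\end{proof}

Fix a separating sequence on $\mu$. A \emph{promise} is a triple $\tup{\delta,\xi,A}$ with $\delta\in S$, $\xi<\kappa^+$ and $A\in[\mu]^{\le\kappa}$, such that $h_\xi$ is injective on $A$. We call $\delta$ its \emph{level} and $\tup{\delta,\xi}$ its \emph{type}. A set $F$ of promises is \emph{coherent} if it is small and, whenever $\tup{\delta,\xi}$ and $\tup{\delta',\xi'}$ are types occurring in $F$ with $\delta<\delta'$, we have $\xi<\delta'$. We say that $F'$ \emph{covers} $F$ if for each $\tup{\delta,\xi,A}\in F$ there is $\tup{\delta,\xi,A'}\in F'$ with $A\subseteq A'$. Put
\[F(\beta)=\{\delta\mid\beta\in A\text{ for some }\tup{\delta,\xi,A}\in F\}.\]

We define forcings $\PP_\alpha$ for $\alpha\le\mu$ by recursion. Once $\PP_\beta$ has been defined, where $\beta<\mu$, we may choose any set of pairs $x=\tup{\beta,y}$, called the \emph{coordinates of stage $\beta$}. For each of them we choose $\PP_\beta$-names for a $\nu$-parallel-closed forcing $\QQ^x$ and for a guide, whose components carry the superscript $x$. Here $\kappa^+$ and $S$ are those of $V$; Theorem~\ref{iter} shows that they do not change. We take the conditions of $\QQ^x$ to be ordinals, and use only nice names for them.

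A condition in $\PP_\alpha$ is a pair $r=\tup{p,F}$ such that:
\begin{enumerate}
\item $F$ is a coherent set of promises $\tup{\delta,\xi,A}$ with $A\subseteq\alpha$;
\item $p$ is a function on a small set of coordinates of stages below $\alpha$;
\item if $x\in\dom p$ has stage $\beta$, then $p(x)$ is a $\PP_\beta$-name for a condition in $\QQ^x$, and $r\restriction\beta$ is a condition in $\PP_\beta$ forcing $p(x)\in U^x[F(\beta)]$.
\end{enumerate}
Here $r\restriction\beta$ is obtained by restricting $p$ to the coordinates of stages below $\beta$ and replacing each $\tup{\delta,\xi,A}\in F$ by $\tup{\delta,\xi,A\cap\beta}$. In particular, $r$ and $r\restriction\beta$ have the same types. We let $r'=\tup{p',F'}\le r$ if $F'$ covers $F$, $\dom p\subseteq\dom p'$, and $r'\restriction\beta$ forces $p'(x)\le p(x)$ for each $x\in\dom p$ of stage $\beta$.

Note that a promise binds all coordinates of a given stage at once. This will let us handle arbitrarily many forcings in only $\kappa^{++}$ stages.

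\begin{theorem}\label{iter}
Let $\alpha\le\mu$. Then $\PP_\alpha$ is $\kappa$-closed, $\kappa$-proper and $\kappa^{++}$-c.c., so it preserves cofinalities. For $\beta<\alpha$, $\PP_\beta$ is a complete suborder of $\PP_\alpha$, and for each coordinate $x$ of stage $\beta$, $\PP_\alpha$ adds a filter on $\QQ^x$ which is generic over $V[G_\beta]$.
\end{theorem}

We will repeatedly build a common extension $r=\tup{p,F}$ of a set $\mathcal X$ of conditions in the following way. Fix a coherent $F$ covering all their promises, and a small set $\dom p$ including all their domains. Then define $p$ by recursion on stages. At stage $\beta$ we know that $r\restriction\beta$ is a condition extending the restrictions of all members of $\mathcal X$. For each $x\in\dom p$ of that stage it is then enough that $r\restriction\beta$ forces the existence of a member of $U^x[F(\beta)]$ below all the values which members of $\mathcal X$ take at $x$.

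\begin{claim}\label{basic}
$\PP_\alpha$ is $\kappa$-closed. If $r\in\PP_\alpha$, $s\in\PP_\beta$ and $s\le r\restriction\beta$, then $r$ and $s$ have a common extension whose first component agrees with that of $r$ from stage $\beta$ on. The last sentence of Theorem~\ref{iter} holds.
\end{claim}
\begin{proof}
Given a small decreasing sequence, take the unions of the sets of promises and of the domains, and a lower bound at each coordinate. The promises are kept because the sets $U^x_\delta$ are open.

Given $r$ and $s$, take the union of their promises. It is coherent since every type of $r$ occurs in $s$. Use the values of $s$ before stage $\beta$ and those of $r$ from stage $\beta$ on. It follows that $\PP_\beta$ is a complete suborder of $\PP_\alpha$.

Any coordinate $x$ can be added to the domain of a condition, by (G2) applied to $1\in Q^x_0$. Its value can then be strengthened into any dense set named in $\PP_\beta$. Hence the values at $x$ of the conditions in the generic filter generate a $V[G_\beta]$-generic filter on $\QQ^x$.
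\end{proof}

For $\delta\in S$, a \emph{$\delta$-run} is a decreasing sequence of conditions $r^i=\tup{p^i,F^i}$, $i<\nu$, such that for every $i$ and every $x\in\dom p^i$, of stage $\beta$ say:
\begin{itemize}
\item $r^{i+1}\restriction\beta$ decides the rank of $p^i(x)$ and the value $f^x_\delta(p^i(x))$;
\item if $\kappa>\omega$, then $r^{i+1}\restriction\beta$ forces $p^{i+1}(x)\le\sigma^x_\delta(p^i(x))$.
\end{itemize}
If $\kappa=\omega$, we require the sequence to be constant.

\begin{claim}\label{runs}
Below every condition there is a $\delta$-run. If all the $\QQ^x$ are forcings from $V$, we can also arrange that $r^{i+1}\restriction\beta$ decides $p^i(x)$ itself.
\end{claim}
\begin{proof}
Let $\kappa>\omega$. To obtain $r^{i+1}$, first replace each $p^i(x)$ by a name for $\sigma^x_\delta(p^i(x))$. Then make the required decisions one at a time, each by extending the restriction to the relevant stage and applying Claim~\ref{basic}. Use $\kappa$-closure at all limits.

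If $\kappa=\omega$, make the decisions for the highest stage in the domain by extending the condition below that stage. Repeat with the next highest stage of the new condition, and so on. The stages decrease, so the process stops.
\end{proof}

Call $\tup{p,F}$ \emph{$\gamma$-bounded} if both components of every type in $F$ are below $\gamma$ and, for each $x\in\dom p$ of stage $\beta$, the restriction to $\beta$ forces $p(x)\in Q^x_\gamma$. Say that a condition \emph{promises} a model $M$ if it has a promise $\tup{\delta_M,\xi,A}$ with $M\cap\alpha\subseteq A$. This property passes to extensions.

\begin{claim}\label{bounded}
Every condition has an extension which is $\gamma$-bounded for some $\gamma<\kappa^+$. If $r$ is $\gamma$-bounded and $\gamma\le\delta_M$, then $r$ has an extension which promises $M$, whether or not $r\in M$.
\end{claim}
\begin{proof}
Take a run below the given condition, and take $\gamma$ above all the decided ranks and all ordinals occurring in its types. By (G1) the run has a $\gamma$-bounded lower bound.

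For the second assertion, choose $\xi$ with $h_\xi$ injective on $M\cap\alpha$ and add the promise $\tup{\delta_M,\xi,M\cap\alpha}$. Coherence is preserved. By (G2), we can strengthen the value at each coordinate $x$ into $U^x_{\delta_M}$.
\end{proof}

\begin{claim}\label{generic}
Let $M$ be a model containing $\alpha$, the iteration and the separating sequence. Every condition in $\PP_\alpha$ which promises $M$ is $M$-generic.
\end{claim}
\begin{proof}
Let $\delta=\delta_M$, let $r$ promise $M$, and let $D\in M$ be dense and open. It suffices to find a member of $D\cap M$ compatible with $r$. Fix a $\delta$-run $\tup{p^i,F^i}$, $i<\nu$, below $r$ and inside $D$. Put $a=\bigcup_i\dom p^i$ and $F=\bigcup_iF^i$, and let $s$ be the set of stages of members of $a$. These sets are small. Let $a_0=a\cap M$ and $s_0=s\cap M$.

Let $t(x,i)<\delta$ be the value decided for $f^x_\delta(p^i(x))$, and fix $\eta<\delta$ above all these values. Let $k$ be the set of types in $F$ of level below $\delta$. By coherence $k\subseteq\delta\times\delta$, so $k\in M$. For $\beta\in s_0$ put $L_\beta=F(\beta)\cap\delta$. Finally, let
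\begin{align*}
K&=\{h_\xi(\beta)\mid\tup{\varepsilon,\xi}\in k\text{ for some }\varepsilon,\text{ and }\beta\in s\setminus s_0\},\\
Z&=\{\beta\mid\beta\in A\text{ and }h_\xi(\beta)\in K\text{ for some }\tup{\varepsilon,\xi,A}\in F\text{ with }\varepsilon<\delta\}.
\end{align*}
The set $K\subseteq\kappa$ is small. Since $h_\xi$ is injective on $A$ for each promise $\tup{\varepsilon,\xi,A}$, the set $Z$ is small as well. So $K$ and $Z\cap M$ belong to $M$.

Consider the assertion that there are $\bar\delta\in S$ above $\eta$ and a $\bar\delta$-run $\tup{\bar p^i,\bar F^i}$, $i<\nu$, inside $D$ such that, writing $\bar a=\bigcup_i\dom\bar p^i$ and $\bar F=\bigcup_i\bar F^i$:
\begin{enumerate}
\item $\dom\bar p^i\cap a_0=\dom p^i\cap a_0$ for all $i$, and for $x$ in this set the value decided for $f^x_{\bar\delta}(\bar p^i(x))$ is $t(x,i)$;
\item every type in $k$ occurs in $\bar F$;
\item for $\beta\in s_0$ we have $\bar\delta\in\bar F^0(\beta)$ and $\bar F(\beta)\cap\bar\delta=L_\beta$;
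\item if $\beta\notin s_0$ is the stage of a member of $\bar a$, then $\beta\notin Z\cap M$, and $h_\xi(\beta)\in K$ for all $\tup{\varepsilon,\xi}\in k$.
\end{enumerate}
All parameters in this assertion belong to $M$, by the closure of $M$ (for $\kappa=\omega$, recall that runs are constant). It is true, as witnessed by $\delta$ and the original run. So fix witnesses in $M$. Then $\bar\delta<\delta$ and $\bar a\cap a=a_0$. Also, the types of $\bar F$ lie in $\delta\times\delta$, the sets in its promises are subsets of $M$, and the ranks decided along the new run are all below some $\bar\gamma<\delta$.

The set $F\cup\bar F$ is coherent. Indeed, the types of $F$ of level below $\delta$ occur in $\bar F$ by (2), and the other levels of $F$ are above all ordinals in the types of $\bar F$. We build a common extension of the two runs with promises $F\cup\bar F$ and domain $a\cup\bar a$. Let $x$ have stage $\beta$, and argue in the extension by $\PP_\beta$ below the part already constructed. We omit the superscript $x$, and $i$ ranges over the final segment of $\nu$ on which the relevant values are defined. Any lower bound of the $p^i(x)$ lies in $U[F(\beta)]$, and any lower bound of the $\bar p^i(x)$ lies in $U[\bar F(\beta)]$.

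\emph{Case 1: $x\in a_0$.} Then $\beta\in s_0$. For each $i$ we have $p^i(x)\in U_\delta$, and $\bar p^i(x)\in U_{\bar\delta}\cap Q_\delta$ by (3). By (1) and (G3), these two conditions are compatible. By $\nu$-parallel closure the two sequences have a common lower bound, which is as required.

\emph{Case 2: $x\in\bar a\setminus a_0$.} We check that $F(\beta)\cap\delta\subseteq\bar F(\beta)$. If $\beta\in s_0$, this follows from (3). If $\beta\notin s_0$, then $F(\beta)\cap\delta$ is empty. For suppose that $\beta\in A$ for some $\tup{\varepsilon,\xi,A}\in F$ with $\varepsilon<\delta$. Then $h_\xi(\beta)\in K$ by (4), so $\beta\in Z\cap M$, contrary to (4). Now use (G1) to find a lower bound of the $\bar p^i(x)$ in $Q_{\bar\gamma}$, and use (G2) to extend it into $U[F(\beta)\setminus\delta]$.

\emph{Case 3: $x\in a\setminus a_0$.} If $\beta\notin M$, then $\bar F(\beta)$ is empty and any lower bound of the $p^i(x)$ will do. Otherwise $\beta\in s_0$, and $\bar F(\beta)\cap\bar\delta\subseteq F(\beta)$ by (3). Let $z=\bar F(\beta)\setminus\bar\delta$, a small subset of $S\cap(\eta,\delta)$. The conditions $p^i(x)$ lie in $U_\delta$, and their $f_\delta$-values are below $\eta$. Their images under $\sigma_\delta$ have a lower bound, by the definition of a run and $\kappa$-closure. By (G4), some $w\in U[z]$ is compatible with each $p^i(x)$. By $\nu$-parallel closure, $w$ and the $p^i(x)$ have a common lower bound, which is as required.

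The resulting condition extends both $r$ and $\tup{\bar p^0,\bar F^0}\in D\cap M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iter}]
It remains to prove $\kappa$-properness and the chain condition. Let $M$ be as in Claim~\ref{generic}. A condition in $M$ has, by elementarity, a $\gamma$-bounded extension with $\gamma<\delta_M$. By Claims~\ref{bounded} and~\ref{generic}, this has an $M$-generic extension.

If there were an antichain of size $\kappa^{++}$, then by Claim~\ref{bounded} there would be an antichain $\mathcal A$ of that size consisting of $\gamma$-bounded conditions, for a single $\gamma$. Take $M$ as above with $\mathcal A,\gamma\in M$, and take $r\in\mathcal A\setminus M$. Then $r$ has an $M$-generic extension. This extension forces that the generic filter meets $\mathcal A$, and hence that it meets $\mathcal A\cap M$. This is impossible, as $\mathcal A$ is an antichain and $r\notin M$.
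\end{proof}

\section{Getting a stronger axiom without \texorpdfstring{$\GCH$}{GCH}}\label{s:strong}
\begin{theorem}\label{strong}
Suppose that $\kappa^{<\kappa}=\kappa$, that $\mu>\kappa^+$ is regular, and that $\theta$ is an infinite cardinal with $\theta^{<\mu}=\theta$. If $\mu>\kappa^{++}$, assume also $2^\kappa=\kappa^+$. Then there is a $\kappa$-closed, cofinality-preserving forcing which forces:
\begin{enumerate}
\item $2^\kappa=\theta$;
\item $\FA_\lambda(\QQ)$ for all $\lambda<\mu$ and all $\nu$-parallel-closed, $\kappa$-guided $\QQ$ of size less than $\mu$;
\item $\kappa$-$\SP_\nu$, and hence $\kappa$-$\SP$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $\theta\ge\mu$. If $\mu>\kappa^{++}$, first force with $\Add(\kappa^+,\mu)$. This forcing is $\kappa^+$-closed and $\kappa^{++}$-c.c., preserves all the hypotheses, and makes $2^{\kappa^+}\ge\mu$. So by Lemma~\ref{sep} we may assume that there is a separating sequence on $\mu$.

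At stage $\beta<\mu$, use $\theta$ coordinates for each nice $\PP_\beta$-name $\tau$ for a subset of some ordinal below $\mu$. If $\tau$ codes a $\nu$-parallel-closed forcing on an ordinal below $\mu$, together with a guide, we put this forcing at these coordinates. Otherwise we put the trivial forcing. By induction, using the $\kappa^{++}$-c.c.\ and $\theta^{<\mu}=\theta$, there are $\theta$ coordinates at each stage and $|\PP_\beta|\le\theta$ for all $\beta\le\mu$.

Let $G\subseteq\PP_\mu$ be generic. Counting nice names gives $2^\kappa\le\theta$ in $V[G]$. The forcing $\Add(\kappa,1)$ occurs at $\theta$ coordinates, and by density these yield distinct subsets of $\kappa$. This proves (1).

Every condition in $\PP_\mu$ belongs to some $\PP_\beta$ with $\beta<\mu$. By the chain condition, every bounded subset of $\mu$ in $V[G]$ therefore lies in some $V[G_\beta]$. So if $\QQ$ is as in (2), we may assume that $\QQ$, its guide and a given family of fewer than $\mu$ dense sets all lie in $V[G_\beta]$. This model has the same small sequences and the same $\kappa^+$ as $V[G]$. Hence the guide is a guide there, and $\QQ$ is $\nu$-parallel-closed there. Thus $\QQ$ occurs at stage $\beta$, and Theorem~\ref{iter} provides the required filter.

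Finally, (3) follows from (2) by Lemma~\ref{refl} and Proposition~\ref{guided}.
\end{proof}

\begin{remark}\label{optimal}
Let $\mu=\kappa^{++}$. The usual almost disjoint coding of a subset of $\kappa^+$ by a subset of $\kappa$ is $\kappa$-linked, $\kappa$-compact and of size $\kappa^+$. So (2) implies $2^\kappa=2^{\kappa^+}$, and the hypothesis $\theta^{\kappa^+}=\theta$ is necessary. By Theorem~\ref{local} below, $\kappa$-$\SP$ is consistent with $2^\kappa<2^{\kappa^+}$. Hence (2) is strictly stronger than $\kappa$-$\SP$, for every $\kappa$.
\end{remark}

\begin{remark}
Taking $\theta=\mu$, we can meet any number ${<}2^\kappa$ of dense sets in every $\kappa$-closed, $\nu$-parallel-closed, $\kappa$-strongly proper forcing of size $\kappa^+$, with $2^\kappa$ as large as we like. Some restriction on the forcings is needed here, since $\FA_{\kappa^{++}}$ fails for the full class \cite[Remark~7.2]{ACKW}.
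\end{remark}

\section{Getting \texorpdfstring{$\kappa$-$\SP$}{k-StrPFA} with a prescribed continuum function}\label{s:arith}
The forcing of Theorem~\ref{strong} makes $2^\kappa=2^{\kappa^+}$. Thanks to Theorem~\ref{single}, the original axiom can be forced much more economically.

\begin{theorem}\label{local}
Suppose that $\kappa^{<\kappa}=\kappa$, and let $\rho=\max\{2^\kappa,\kappa^{++}\}$. There is a $\kappa$-closed, $\kappa$-proper, $\kappa^{++}$-c.c.\ forcing of size at most $\rho$ which forces $\kappa$-$\SP$ and $2^\kappa=\rho$, and preserves $2^\lambda$ for every cardinal $\lambda\ne\kappa$.
\end{theorem}
\begin{proof}
By Lemma~\ref{refl} and Proposition~\ref{guided}, $\BB$ has a guide. Extensions with the same small sequences and the same $\kappa^+$ have the same $\BB$, and the guide remains a guide in them. Iterate for $\mu=\kappa^{++}$ stages, with one coordinate carrying $\BB$ at each stage.

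Let $\PP$ be the set of conditions in $\PP_\mu$ all of whose values are check names. Along a small decreasing sequence in $\PP$, the values at each coordinate decrease in $\BB$ and have a lower bound in $V$. So $\PP$ is $\kappa$-closed. The same observation, applied to a run which decides its values (Claim~\ref{runs}), shows that $\PP$ is dense in $\PP_\mu$. Moreover $|\PP|\le(\kappa^{++})^\kappa=\rho$.

Any $\kappa^+$ dense subsets of $\BB$ in $V[G]$ lie in some $V[G_\beta]$ with $\beta<\mu$, and the filter added at stage $\beta$ meets them. By Theorem~\ref{single}, $\kappa$-$\SP$ holds in $V[G]$. In particular, $2^\kappa\ge\rho$ there.

Given a name $\tau$ for a subset of $\kappa$, densely many conditions are $M$-generic for some model $M$ containing $\tau$. Such a condition forces $\tau$ to equal the name $\{\tup{\check\imath,r}\mid i<\kappa,\ r\in\PP\cap M,\ r\Vdash\check\imath\in\tau\}$. There are at most $\rho^\kappa=\rho$ names of this form, so $2^\kappa=\rho$ in $V[G]$. Powers of cardinals below $\kappa$ are preserved by closure. For $\lambda>\kappa$ there are at most $\rho^\lambda=2^\lambda$ nice names for subsets of $\lambda$.
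\end{proof}

\begin{corollary}
If $\kappa^{<\kappa}=\kappa$ and $\theta^\kappa=\theta>\kappa^+$, then a cofinality-preserving forcing gives $\kappa$-$\SP$ together with $2^\kappa=\theta$.
\end{corollary}
\begin{proof}
Force with $\Add(\kappa,\theta)$ and then apply Theorem~\ref{local}.
\end{proof}

We now let $\kappa$ vary. Below, $\SCH$ is the statement that $2^\lambda=\lambda^+$ for every singular strong limit $\lambda$.

\begin{theorem}\label{global}
Assume $\SCH$. There is a class-generic extension satisfying $\ZFC$, with the same cofinalities and the same continuum function, in which for every regular $\kappa$,
\[\kappa\text{-}\SP\quad\Longleftrightarrow\quad\kappa^{<\kappa}=\kappa\text{ and }2^\kappa>\kappa^+.\]
\end{theorem}
\begin{proof}
We may assume global choice, which can be forced without adding sets. Let $\mathcal K$ be the class of regular cardinals satisfying the right-hand side. If $\kappa<\kappa'$ are in $\mathcal K$, then $\kappa^{++}\le2^\kappa\le\kappa'$. So limit points of $\mathcal K$ are strong limit cardinals.

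Iterate along $\mathcal K$, forcing at $\kappa$ with the forcing of Theorem~\ref{local} as defined in the current extension. Take direct limits at regular limit points of $\mathcal K$ and inverse limits at singular ones. Let $\RR_\lambda$ be the part of the iteration indexed by $\mathcal K\cap\lambda$. We show by induction that $\RR_\lambda$ preserves cofinalities and the continuum function. Successor steps are given by Theorem~\ref{local}, since $\rho=2^\kappa$ for $\kappa\in\mathcal K$.

Counting nice names along the induction gives the following bounds. For $\kappa\in\mathcal K$ we have $|\RR_\kappa|\le\kappa$ and $|\RR_{\kappa+1}|\le2^\kappa$. For a limit point $\lambda$ of $\mathcal K$ we have $|\RR_\lambda|\le\lambda$ if $\lambda$ is regular, and $|\RR_\lambda|\le2^\lambda=\lambda^+$ if $\lambda$ is singular. Hence direct limits after stage $\kappa$ are taken only at regular cardinals above $|\RR_{\kappa+1}|$. By the standard factorisation of Easton support iterations \cite[\S7]{Cummings}, the part after stage $\kappa$ is forced to be $\kappa'$-closed, where $\kappa'$ is the next member of $\mathcal K$.

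Let $\lambda$ be a limit point of $\mathcal K$. By closure of the tails, for each $\eta<\lambda$ all $\eta$-sequences of ordinals in $V[G_\lambda]$ lie in a single earlier extension. So powers below $\lambda$ are preserved, and no regular cardinal acquires a new cofinality below $\lambda$. A regular cardinal which acquired a smaller cofinality ${\ge}\lambda$ would be at least $\lambda^+$, and at least $\lambda^{++}$ if $\lambda$ is singular. The bounds on $|\RR_\lambda|$ exclude this. They also show that $2^\eta$ is preserved for all $\eta>\lambda$, and for $\eta=\lambda$ if $\lambda$ is regular. If $\lambda$ is singular, it remains a strong limit, so $2^\lambda=\lambda^{\cf\lambda}$ in $V[G_\lambda]$. All $\cf(\lambda)$-sequences lie in one earlier extension, so this value is still $\lambda^+$. This completes the induction.

Since the tails are progressively closed, the whole iteration preserves $\ZFC$, cofinalities and the continuum function. For $\kappa\in\mathcal K$, the statement $\FA_{\kappa^+}(\BB_\kappa)$ holds after stage $\kappa$. The rest of the iteration is $\kappa^{++}$-closed and so preserves it. By Theorem~\ref{single}, $\kappa$-$\SP$ holds in the final model. Outside $\mathcal K$ the axiom fails, as noted in Section~2.
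\end{proof}

Easton's models satisfy $\SCH$, so Theorem~\ref{global} applies to every continuum function given by Easton's theorem. For example, $\aleph_{2n}$-$\SP$ can hold for all $n<\omega$ at once. The axiom can never hold at two consecutive cardinals.

\section{Relaxing parallel closure?}\label{s:limits}
It is shown in \cite[\S8]{ACKW}, following Shelah, that for successor $\kappa$ the lattice property cannot be replaced by directed closure, and the inaccessible case is posed there as a question. The following theorem treats all uncountable $\kappa$ uniformly.

\begin{theorem}\label{limits}
Let $\kappa^{<\kappa}=\kappa>\omega$.
\begin{enumerate}
\item $\FA_{\kappa^+}(\QQ)$ fails for some $\kappa$-strongly proper $\QQ$ of size $\kappa^+$ in which every small directed set has a greatest lower bound.
\item If $\nu\ne\nu'$ are infinite regular cardinals below $\kappa$, then $\kappa$-$\SP_\nu$ and $\kappa$-$\SP_{\nu'}$ do not both hold.
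\end{enumerate}
\end{theorem}

We use the following club guessing theorem; see \cite[Theorem~2.1]{SS} for a detailed proof.
\begin{theorem}[Shelah, Claim 3.3 in \cite{Sh572}]\label{guess}
If $\kappa$ is regular and uncountable, there are clubs $C_\delta\subseteq\delta$ for $\delta\in S$, with increasing enumerations $\tup{C_\delta(\zeta)\mid\zeta<\kappa}$, such that for every club $D\subseteq\kappa^+$ there are stationarily many $\delta\in S$ for which $\{\zeta<\kappa\mid C_\delta(\zeta+1)\in D\}$ is stationary.
\end{theorem}

Fix such a sequence, and let $J(\delta,\zeta)$ be the interval $(C_\delta(\zeta),C_\delta(\zeta+1)]$. For $T\subseteq\kappa$, let $\QQ_T$ consist of the triples $\tup{a,I,e}$ such that:
\begin{enumerate}
\item[(a)] $a\subseteq\kappa^+$ is small, and $I$ is a small set of nonempty intervals $(\alpha,\beta]\subseteq\kappa^+$, each disjoint from $a$;
\item[(b)] $e$ assigns to each $\delta\in a\cap S$ a nonempty closed bounded subset of $\kappa$, and $J(\delta,\zeta)\in I$ for all $\zeta\in e(\delta)\cap T$;
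\item[(c)] $\sup(a\cap\delta)\le C_\delta(\max e(\delta))$ for all $\delta\in a\cap S$.
\end{enumerate}
A stronger condition enlarges $a$ and $I$ and end-extends each $e(\delta)$. Clearly $|\QQ_T|=\kappa^+$.

Suppose that a triple satisfies (a) and (b), except that $e$ may be undefined at some points of $a\cap S$. We can \emph{repair} it to a condition as follows. For each $\delta\in a\cap S$, choose $\zeta$ above $e(\delta)$, and as large as we wish, with $C_\delta(\zeta)\ge\sup(a\cap\delta)$. Add $\zeta$ to $e(\delta)$ and add $J(\delta,\zeta)$ to $I$.

\begin{claim}
$\QQ_T$ is $\kappa$-strongly proper, and its small directed subsets have greatest lower bounds. If $T$ contains no ordinal of cofinality $\nu$, then $\QQ_T$ is $\nu$-parallel-closed.
\end{claim}
\begin{proof}
Given a small directed set, take unions in all components. Suppose that the union of the sets $e(\delta)$ has no largest element, and let $\zeta$ be its supremum. Add $\zeta$ to it, and if $\zeta\in T$, add $J(\delta,\zeta)$ to $I$. By (c) and directedness, $\sup(a\cap\delta)\le C_\delta(\zeta)$, so the new interval is disjoint from $a$. The result is the greatest lower bound.

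Given two pointwise compatible decreasing $\nu$-sequences, again take unions. Any two of the conditions are compatible, so (a) holds, and for each $\delta$ the sets $e(\delta)$ are linearly ordered by end-extension. If their union has no largest element, its supremum has cofinality $\nu$. It is then outside $T$, so we can add it without adding an interval. Now repair.

Let $M$ be a model containing $\QQ_T$, and let $\delta=\delta_M$. Given a condition in $M$, add $\delta$ to its first component and repair. Let $\tup{a,I,e}$ extend the result. Every interval in $I$ omits $\delta$, so it lies entirely below or entirely above $\delta$. The triple
\[\tup{a\cap\delta,\ \{J\in I\mid J\subseteq\delta\},\ e\restriction\delta}\]
is a condition in $M$. If $\tup{a',I',e'}\in M$ extends it, then $\tup{a\cup a',I\cup I',e'\cup e\restriction[\delta,\kappa^+)}$ satisfies (a) and (b), and repairing it gives a common extension of $\tup{a,I,e}$ and $\tup{a',I',e'}$. So the displayed condition is a reduction.
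\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
By repairing, we see that the following sets are dense in $\QQ_T$:
\begin{itemize}
\item for $\beta<\kappa^+$, the conditions with $a\not\subseteq\beta$;
\item for $\beta<\kappa^+$, the conditions with $\beta\in a\cup\bigcup I$;
\item for $\delta\in S$ and $\zeta<\kappa$, the conditions such that either $\delta\in\bigcup I$, or $\delta\in a$ and $\max e(\delta)>\zeta$.
\end{itemize}
Suppose that a filter meets them all, and let $D_T$ be the union of its first components. Then $D_T$ is unbounded, and its complement is a union of intervals $(\alpha,\beta]$, so $D_T$ is a club. For $\delta\in D_T\cap S$, the union of the sets $e(\delta)$ is a club of $\kappa$, and $C_\delta(\zeta+1)\notin D_T$ for every $\zeta\in T$ in this club.

For $T=\kappa$ this contradicts Theorem~\ref{guess}, which proves (1). For (2), let $T$ and $T'$ be the sets of ordinals below $\kappa$ whose cofinality is not $\nu$ and not $\nu'$, respectively. The two axioms provide $D_T$ and $D_{T'}$. Since $T\cup T'=\kappa$, the club $D_T\cap D_{T'}$ contradicts Theorem~\ref{guess}.
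\end{proof}

By Theorems~\ref{strong} and~\ref{limits}, if $\kappa\ge\omega_2$ then each $\kappa$-$\SP_\nu$ is strictly stronger than $\kappa$-$\SP$, and these axioms have no consistent common strengthening. For $\kappa=\omega$, the two axioms are equivalent by Theorem~\ref{single}. One case remains.

\begin{question}
Does $\omega_1$-$\SP$ imply $\omega_1$-$\SP_\omega$?
\end{question}

Our results use an additional arithmetic assumption in two places.

\begin{question}
Can the assumption $2^\kappa=\kappa^+$ be removed from Theorem~\ref{strong} when $\mu>\kappa^{++}$? Can $\SCH$ be removed from Theorem~\ref{global}?
\end{question}

\end{document}
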